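\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{result}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Property T factors and property T groups]{A property T factor need not be generated\\ by a property T group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a separable $\mathrm{II}_1$ factor. We show that, for all but countably many $t>0$, no discrete group with property T has a unitary or projective representation generating the amplification $M^t$, or even a subalgebra of $M^t$ with finite dimensional relative commutant. In particular, there are property T factors that are not generated by any property T group. We use Ozawa's sum of squares identity to bound from below the size of an approximate representation lying near an irreducible one. This bound determines each exceptional value of $t$ by a finite amount of data. For $M=L(SL_3(\mathbb Z))$ the exceptional values are upper semicomputable, which gives an explicit example.
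\end{abstract}

\maketitle

\section*{Introduction}

In \cite{CJ}, Connes and Jones defined property T for a $\mathrm{II}_1$ factor $N$: there is a finite subset of $N$ such that any $N$-$N$ correspondence with a unit vector almost commuting with that subset has a nonzero central vector. There is a simple way to verify this condition. Suppose that $\Lambda$ is a discrete group with Kazhdan's property T and that $\pi:\Lambda\to U(N)$ is a representation with $\pi(\Lambda)''=N$. Then $\Lambda$ acts by conjugation on every correspondence, and its invariant vectors are exactly the central vectors. Hence $N$ has property T. We are concerned with the converse. Is every property T factor generated by a representation of a property T group?

The question is much broader than whether $N$ is a group factor, because the character of $\pi$ is arbitrary. Factors generated by projective representations of property T groups include the twisted group factors of such groups, of the kind studied by Nicoara, Popa and Sasyk \cite{NPS}. Chifan, Drimbe and Ioana \cite{CDI} showed that every separable tracial von Neumann algebra embeds into a $\mathrm{II}_1$ factor generated by a representation of a property T group. Thus a counterexample cannot be recognized by the presence of some unusual subalgebra.

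Counting arguments have accompanied property T factors since Connes proved that their fundamental groups are countable in the group case \cite{Co}. They were developed by Popa \cite{Po1}, and Ozawa used one to rule out a universal separable $\mathrm{II}_1$ factor \cite{Oz1}. The work closest to ours is Popa's proof in \cite{Po3} that $\Gamma\mapsto L(\Gamma)$ is countable-to-one on ICC property T groups. It combines separability with Shalom's theorem \cite{Sh} that every property T group is a quotient of a finitely presented one. That method can be adapted to give part (a) below, although we do not know of a place where this consequence is drawn. It does not identify any particular example, and for that we need a quantitative argument.

We answer the question in the negative. Recall that a real number $t$ is \emph{upper semicomputable} if some algorithm lists the rational numbers greater than $t$.

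\begin{result}
Let $M$ be a separable $\mathrm{II}_1$ factor. Let $\mathcal K(M)$ be the set of $t>0$ for which some discrete property T group has a projective unitary representation in $M^t$ with finite dimensional relative commutant.

(a) The set $\mathcal K(M)$ is countable.

(b) If $M=L(\Gamma)$, where $\Gamma$ is a finitely generated ICC group with solvable word problem, then every element of $\mathcal K(M)$ is upper semicomputable.
\end{result}

Property T passes to amplifications (\cite{Po1}, \cite{Po2}). So if $M$ has property T and $t\notin\mathcal K(M)$, then $M^t$ is a property T factor which no property T group generates. No such group generates an irreducible subfactor or a finite index subfactor of $M^t$ either. For an explicit example one can take
\[
N=L(SL_3(\mathbb Z))^t,\qquad t=\sum_{k\in H}4^{-k},
\]
where $H\subset\mathbb N$ is the halting set. Part (b) also refines Connes' theorem: for an ICC property T group with solvable word problem, the fundamental group of $L(\Gamma)$ consists of computable numbers.

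The proof compares an irreducible representation, supported on a projection $p$, with a nearby family of contractions that almost satisfies a finite part of the multiplication table of the group. Comparisons of this kind, in which two nearby microstates are nearly conjugated on a large corner, appear in \cite{JS} and \cite{HJKE}. We need a version whose error depends on the multiplicative defect alone. To get it we iterate a Markov operator, as Kun does for sofic approximations \cite{Ku}, and control the iteration with Ozawa's identity \cite{Oz2}. The resulting intertwiner shows that the approximate representation is essentially no smaller than $p$. The trace of $p$ is therefore given by a minimization problem that can be specified by finitely many integers.

\section{Property T, Sums of Squares, and Intertwiners}

In this section $Q$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$. We are given a discrete group $\Lambda$ with property T, a nonzero projection $p\in Q$, and a homomorphism $\pi:\Lambda\to U(pQp)$. The group $\Lambda$ is finitely generated \cite{BHV}. Choose a finite symmetric generating set $S$ containing the identity $e$, and put
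\[
\Delta=e-\frac1{|S|}\sum_{s\in S}s=\frac1{2|S|}\sum_{s\in S}(e-s)^*(e-s)\in\mathbb R[\Lambda].
\]
For $f\in\mathbb R[\Lambda]$ we write $\|f\|_1$ for the sum of the absolute values of its coefficients.

Property T will be used in the following form.

\begin{theorem}[Ozawa \cite{Oz2}]\label{thm:ozawa}
There are $\kappa>0$ and $b_1,\dots,b_m\in\mathbb R[\Lambda]$ such that
\begin{equation}\label{eq:sos}
\Delta^2-\kappa\Delta=\sum_{i=1}^m b_i^*b_i .
\end{equation}
\end{theorem}

Since $\Delta$ is itself a sum of squares, we may decrease $\kappa$ and assume that $\kappa\le1$. Let $F$ be the union of $S$ and the supports of the $b_i$, and let $B=F^{-1}F$. This is a finite symmetric set containing $F$. Set
\[
c=\frac\kappa2,\qquad C_0=9+\sum_{i=1}^m\|b_i\|_1^2,\qquad C_1=\frac{3C_0}{c^2}.
\]

\begin{notation}\label{not:A}
(a) $\mathcal A(B,Q)$ is the set of families $a=(a_g)_{g\in B}$ in $Q$ such that $\|a_g\|\le1$ and $a_{g^{-1}}=a_g^*$ for all $g\in B$. It carries the metric
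\[
d(a,a')=\max_{g\in B}\|a_g-a_g'\|_2 .
\]
The restriction of $\pi$ to $B$ is a point of $\mathcal A(B,Q)$, again denoted by $\pi$.

(b) The defect of $a\in\mathcal A(B,Q)$ is
\[
D(a)=\max\{\|a_ga_h-a_{gh}\|_2: g,h,gh\in B\}.
\]
It is a continuous function of $a$, and $D(\pi)=0$.

(c) Given $a\in\mathcal A(B,Q)$, define operators on $L^2(Q)$ by
\[
T_gx=\pi(g)\,x\,a_g^*\quad(g\in B),\qquad P=\frac1{|S|}\sum_{s\in S}T_s,\qquad A=\frac{1-P}{2}.
\]
For $f\in\mathbb R[\Lambda]$ supported in $B$, put $T(f)=\sum_g f(g)T_g$.
\end{notation}

Each $T_g$ is a contraction of $L^2(Q)$, and $T_g^*=T_{g^{-1}}$. Thus $P$ is a selfadjoint contraction and $0\le A\le1$. The operators $T_g$, $P$ and $1-A$ also preserve the operator norm unit ball of $Q$. Note that $a_e$ is not assumed to be a projection, and that $T_e$ need not be the identity.

\begin{lemma}\label{lem:gap}
Let $a\in\mathcal A(B,Q)$, and let $x=Py$ with $y\in Q$, $\|y\|\le1$. Then
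\[
\|Ax\|_2^2\ge c\langle Ax,x\rangle-C_0D(a).
\]
\end{lemma}

\begin{proof}
Write $D=D(a)$. If $g,h,gh\in B$ and $\|z\|\le1$, then
\begin{equation}\label{eq:mult}
\|T_gT_hz-T_{gh}z\|_2=\|\pi(gh)\,z\,(a_ga_h-a_{gh})^*\|_2\le D.
\end{equation}
We have $\|x\|_2\le\|x\|\le1$. For $f$ supported in $F$, expand $\|T(f)x\|_2^2$ and apply \eqref{eq:mult} to each product $T_{g^{-1}}T_h$. This gives
\[
\bigl|\,\|T(f)x\|_2^2-\langle T(f^*f)x,x\rangle\bigr|\le\|f\|_1^2\,D .
\]
Use this for $f=\Delta$, where $\|\Delta\|_1\le2$, and for each $f=b_i$. All the terms of \eqref{eq:sos} are supported in $B$, so
\begin{equation}\label{eq:approx}
\|T(\Delta)x\|_2^2\ge\kappa\langle T(\Delta)x,x\rangle-\Bigl(4+\sum_i\|b_i\|_1^2\Bigr)D .
\end{equation}

Now $T(\Delta)=T_e-P$. Because $x=Py$, inequality \eqref{eq:mult} yields $\|T_ex-x\|_2\le D$. The vectors $T(\Delta)x$ and $2Ax$ are therefore at distance at most $D$, and both have norm at most $2$. Replacing the first by the second changes the left side of \eqref{eq:approx} by at most $4D$ and the right side by at most $D$. Hence
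\[
4\|Ax\|_2^2\ge2\kappa\langle Ax,x\rangle-C_0D,
\]
which implies the claim.
\end{proof}

\begin{lemma}\label{lem:intertwiner}
Let $r>0$ and $0<\delta\le1$. Suppose that $a\in\mathcal A(B,Q)$ satisfies $d(a,\pi)\le r$ and $D(a)\le\delta$. Then there is $x\in pQ$ with $\|x\|\le1$ such that
\[
\|x\|_2^2\ge\tau(p)-C_1(r+\sqrt\delta)
\]
and
\[
\|\pi(s)\,x\,a_s^*-x\|_2\le2\sqrt{|S|C_1\delta}\qquad(s\in S).
\]
\end{lemma}

\begin{proof}
For $k\ge0$ set
\[
x_k=(1-A)^kPp=P(1-A)^kp,\qquad E_k=\langle Ax_k,x_k\rangle .
\]
Each $x_k$ is a contraction in $pQ$, and Lemma~\ref{lem:gap} applies to it. Since $\pi(s)\pi(s)^*=p$, we have $\|x_0-p\|_2\le r$. It follows that
\[
\|x_0\|_2^2\ge\tau(p)-2r,\qquad E_0\le\|PAp\|_2\le\|Ap\|_2\le\min\{r,1\}.
\]

From $A(1-A)^2\le A(1-A)$ and Lemma~\ref{lem:gap} we get
\[
E_{k+1}\le E_k-\|Ax_k\|_2^2\le(1-c)E_k+C_0\delta,
\]
and so
\begin{equation}\label{eq:energy}
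E_k\le(1-c)^kE_0+\frac{C_0\delta}{c}.
\end{equation}
We also have $\|x_{k+1}\|_2^2\ge\|x_k\|_2^2-2E_k$. Summing these inequalities and using \eqref{eq:energy} gives
\begin{equation}\label{eq:norm}
\|x_k\|_2^2\ge\tau(p)-2r-\frac{2r}{c}-\frac{2C_0k\delta}{c}.
\end{equation}

Take $k=\lceil c^{-1}\log(1/\delta)\rceil$ and $x=x_k$. Then $(1-c)^k\le\delta$. Since $\sqrt\delta\log(1/\delta)\le1$, we also have $k\delta\le(1+c^{-1})\sqrt\delta$. As $c\le1/2$, inequality \eqref{eq:norm} gives the first assertion, and \eqref{eq:energy} gives $E_k\le C_1\delta$. Finally, the $T_s$ are contractions, so
\[
\frac1{|S|}\sum_{s\in S}\|T_sx-x\|_2^2\le2\|x\|_2^2-2\langle Px,x\rangle=4E_k\le4C_1\delta .
\]
This is the second assertion.
\end{proof}

\begin{remark}
The distance $r$ enters only in the lower bound for $\|x\|_2$. The intertwining error tends to zero with $\delta$ even when $r$ is held fixed.
\end{remark}

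\section{The Trace Estimate}

We keep the setting of Section 1. Call $\pi$ \emph{irreducible} if $\pi(\Lambda)'\cap pQp=\mathbb Cp$. In that case the intertwiner of Lemma~\ref{lem:intertwiner} is spread almost evenly over $p$, and this forces $a_e$ to be large.

\begin{lemma}\label{lem:trace}
Suppose that $\pi$ is irreducible. There are $r>0$ and $C\in\mathbb N$ such that
\[
\|p\|_2\le\|a_e\|_2+C\sqrt{D(a)}
\]
for every $a\in\mathcal A(B,Q)$ with $d(a,\pi)\le r$.
\end{lemma}

\begin{proof}
Choose $r>0$ and $0<\delta_0\le1$ with $C_1(r+\sqrt{\delta_0})\le\tau(p)/2$. If $D(a)\ge\delta_0$, the inequality holds for any $C\ge\delta_0^{-1/2}$. Otherwise fix $\delta$ with $D(a)<\delta\le\delta_0$, and let $x$ be given by Lemma~\ref{lem:intertwiner}. Put
\[
\eta=2\sqrt{|S|C_1\delta},\qquad h=xx^*\in pQp,\qquad \beta=\frac{\tau(h)}{\tau(p)} .
\]
Then $\delta\le\eta$ and $\beta\ge1/2$. The case $s=e$ of Lemma~\ref{lem:intertwiner} reads
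\begin{equation}\label{eq:support}
\|xa_e-x\|_2\le\eta .
\end{equation}

Let $s\in S$. Since $\|a_s^*a_s-a_e\|_2\le\delta$, it follows from \eqref{eq:support} that $\|xa_s^*a_sx^*-h\|_2\le2\eta$. On the other hand,
\[
\|\pi(s)xa_s^*a_sx^*\pi(s)^*-h\|_2=\|(T_sx)(T_sx)^*-xx^*\|_2\le2\eta .
\]
Therefore $\|\pi(s)h\pi(s)^*-h\|_2\le4\eta$.

Let $\sigma$ be the representation of $\Lambda$ on $L^2(pQp)$ by conjugation. Its space of invariant vectors is $L^2(\pi(\Lambda)'\cap pQp)=\mathbb Cp$, and this space is the kernel of the positive operator $\sigma(\Delta)$. By \eqref{eq:sos}, $\sigma(\Delta)\ge\kappa$ on the orthogonal complement of $p$. Hence
\[
\kappa\|h-\beta p\|_2^2\le\langle\sigma(\Delta)h,h\rangle
=\frac1{2|S|}\sum_{s\in S}\|\sigma(s)h-h\|_2^2\le8\eta^2 .
\]
In particular $\|x^*x\|_2=\|h\|_2\le\beta\|p\|_2+3\kappa^{-1/2}\eta$. Using \eqref{eq:support} and the Cauchy--Schwarz inequality, we obtain
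\begin{align*}
\beta\|p\|_2^2=\tau(x^*x)&\le|\tau(x^*xa_e)|+\eta\\
&\le\|x^*x\|_2\|a_e\|_2+\eta\\
&\le\beta\|p\|_2\|a_e\|_2+(1+3\kappa^{-1/2})\eta .
\end{align*}
Division by $\beta\|p\|_2$ gives
\[
\|p\|_2\le\|a_e\|_2+\frac{4(1+3\kappa^{-1/2})\sqrt{|S|C_1}}{\|p\|_2}\,\sqrt\delta .
\]
The coefficient of $\sqrt\delta$ does not depend on $a$ or $\delta$. Letting $\delta$ decrease to $D(a)$ finishes the proof.
\end{proof}

Equality holds in Lemma~\ref{lem:trace} at $a=\pi$. This leads to a formula for $\|p\|_2$ in which the representation no longer appears.

\begin{lemma}\label{lem:formula}
Suppose that $\pi$ is irreducible, and let $\mathcal D$ be any dense subset of $\mathcal A(B,Q)$. There are $a^0\in\mathcal D$, a rational number $\rho>0$, and $C\in\mathbb N$ such that
\begin{equation}\label{eq:formula}
\|p\|_2=\inf\bigl\{\|a_e\|_2+C\sqrt{D(a)}: a\in\mathcal D,\ d(a,a^0)<\rho\bigr\}.
\end{equation}
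\end{lemma}

\begin{proof}
Take $r$ and $C$ from Lemma~\ref{lem:trace}. Choose a rational $\rho\in(0,r/2)$, and then $a^0\in\mathcal D$ with $d(a^0,\pi)<\rho$. Every $a$ occurring in \eqref{eq:formula} satisfies $d(a,\pi)<r$, so the infimum is at least $\|p\|_2$. A sequence in $\mathcal D$ converging to $\pi$ is eventually within $\rho$ of $a^0$. Along such a sequence $D(a)\to0$ and $\|a_e\|_2\to\|p\|_2$.
\end{proof}

Projective representations reduce to ordinary ones by the classical construction of a Schur cover.

\begin{lemma}\label{lem:projective}
Let $N$ be a von Neumann algebra, $G$ a discrete group with property T, and $\theta:G\to U(N)/\mathbb T$ a homomorphism. Some discrete group with property T has a unitary representation in $N$ that generates the same von Neumann algebra as $\theta$.
\end{lemma}

\begin{proof}
Write $G=\mathbb F/R$ with $\mathbb F$ free of finite rank, and lift $\theta$ to a homomorphism $\tilde\theta:\mathbb F\to U(N)$. Then $\tilde\theta(R)\subset\mathbb T$, so $\tilde\theta$ is trivial on $[\mathbb F,R]$.

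The group $Z=R/[\mathbb F,R]$ is central in $\mathbb F/[\mathbb F,R]$. Its image in the abelianization $\mathbb F^{\rm ab}$ is free abelian, so some subgroup $Z_1\subset Z$ maps isomorphically onto that image. Since $\mathbb T$ is divisible, the character $\tilde\theta|_{Z_1}$ extends to a character $\chi$ of $\mathbb F^{\rm ab}$. The representation $\bar\chi\tilde\theta$ generates the same algebra as $\theta$, and it factors through $\tilde G=(\mathbb F/[\mathbb F,R])/Z_1$.

The group $\tilde G$ is a central extension of $G$, and its abelianization is $G^{\rm ab}$, which is finite. By a theorem of Serre \cite[Theorem 1.7.11]{BHV}, a central extension of a property T group has property T whenever its abelianization is finite.
\end{proof}

We now combine these lemmas. The set $\mathcal K(M)$ was defined in the introduction.

\begin{theorem}\label{thm:main}
Let $M$ be a separable $\mathrm{II}_1$ factor.

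(a) The set $\mathcal K(M)$ is countable.

(b) If $M=L(\Gamma)$, where $\Gamma$ is a finitely generated ICC group with solvable word problem, then every element of $\mathcal K(M)$ is upper semicomputable.
\end{theorem}

\begin{proof}
Let $t\in\mathcal K(M)$ and choose an integer $n\ge t$. Write $M^t=qQq$, where $Q=M_n(M)$ and $q$ is a projection with $n\tau(q)=t$. By Lemma~\ref{lem:projective}, a property T group $\Lambda$ has a unitary representation in $qQq$ with finite dimensional relative commutant. Write $q=p_1+\dots+p_l$ as a sum of minimal projections of this commutant. Cutting the representation by $p_j$ gives an irreducible representation in $p_jQp_j$, and
\[
t=n\sum_{j=1}^l\|p_j\|_2^2 .
\]
The nonnegative upper semicomputable numbers are closed under sums and products. It therefore suffices to prove, for each fixed $n$, the two assertions for the numbers $\|p\|_2$, where $p\in Q$ supports an irreducible representation of a property T group.

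(a) The space $\mathcal A(B,Q)$ and the functions $d$ and $D$ depend on $\Lambda$ only through the finite set $B$, with its element $e$, its inversion, and its partially defined multiplication. Up to isomorphism there are countably many such finite structures. For each of them $\mathcal A(B,Q)$ is a separable metric space, and we fix a countable dense subset $\mathcal D$ once and for all. By Lemma~\ref{lem:formula}, $\|p\|_2$ is determined by the quadruple $(B,a^0,\rho,C)$. There are only countably many such quadruples.

(b) We choose $\mathcal D$ in a way that requires no computation of operator norms. For $z\in Q$ put
\[
\phi(z)=2z(1+z^*z)^{-1},
\]
as in the proof of Kaplansky's density theorem. Then $\|\phi(z)\|\le1$ and $\phi(z^*)=\phi(z)^*$. Every contraction $y$ is equal to $\phi(\psi(y))$, where
\[
\psi(y)=y\bigl(1+(1-y^*y)^{1/2}\bigr)^{-1},
\]
and $\psi(y^*)=\psi(y)^*$. Moreover, if $\hat z=\left(\begin{smallmatrix}0&z\\ z^*&0\end{smallmatrix}\right)$, then
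\[
\widehat{\phi(z)}=(\hat z+i)^{-1}+(\hat z-i)^{-1}.
\]
The resolvent identity thus gives $\|\phi(z)-\phi(z')\|_2\le2\|z-z'\|_2$.

Let $Q_0=M_n(\mathbb Q(i)[\Gamma])$, which is $\|\cdot\|_2$-dense in $Q$. Let $\mathcal D$ consist of the families $(\phi(z_g))_{g\in B}$ with $z_g\in Q_0$ and $z_{g^{-1}}=z_g^*$. This set is dense in $\mathcal A(B,Q)$. Indeed, given $a$, approximate each $\psi(a_g)$ by some $w_g\in Q_0$ and take $z_g=(w_g+w_{g^{-1}}^*)/2$.

Because the word problem of $\Gamma$ is solvable, the families $(z_g)$ can be listed by an algorithm, and $\tau$ can be computed exactly on $Q_0$. From the coefficients of $z\in Q_0$ one computes an integer $L\ge2+\|z\|^2$. The series
\[
\phi(z)=\frac{2z}{L}\sum_{j\ge0}\Bigl(1-\frac{1+z^*z}{L}\Bigr)^j
\]
has partial sums in $Q_0$, and the element in parentheses has norm at most $1-1/L$. Thus $\phi(z)$ can be approximated in operator norm by elements of $Q_0$ to any prescribed accuracy.

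Now fix the finite data $(B,a^0,\rho,C)$ supplied by Lemma~\ref{lem:formula}. For $a\in\mathcal D$, the numbers $d(a,a^0)$ and $\|a_e\|_2+C\sqrt{D(a)}$ can be computed from $(z_g)$ to any accuracy. By \eqref{eq:formula}, a rational number $u$ exceeds $\|p\|_2$ if and only if some $a\in\mathcal D$ satisfies
\[
d(a,a^0)<\rho\quad\text{and}\quad\|a_e\|_2+C\sqrt{D(a)}<u .
\]
When these strict inequalities hold, a finite computation verifies them. Running through all $a$, all $u$ and all accuracies, we list exactly the rationals greater than $\|p\|_2$.
\end{proof}

\begin{corollary}\label{cor:example}
Let $H\subset\mathbb N$ be recursively enumerable but not recursive, and let $t=\sum_{k\in H}4^{-k}$. Then $N=L(SL_3(\mathbb Z))^t$ is a $\mathrm{II}_1$ factor with property T. No unitary or projective representation of a discrete property T group generates $N$, an irreducible subfactor of $N$, or a finite index subfactor of $N$.
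\end{corollary}

\begin{proof}
The group $SL_3(\mathbb Z)$ is ICC, has property T, and has solvable word problem. Its factor has property T by \cite{CJ}, and hence so does the amplification $N$ (\cite{Po1}, \cite{Po2}).

An enumeration of $H$ gives a computable increasing sequence of rationals converging to $t$. If $t$ were upper semicomputable, it would be computable. Its base $4$ digits are all $0$ or $1$, so they could then be read off from approximations to $t$, and $H$ would be recursive. Hence $t\notin\mathcal K(L(SL_3(\mathbb Z)))$ by Theorem~\ref{thm:main}. Each subfactor in the statement has finite dimensional relative commutant; for finite index subfactors see \cite{Jo}.
\end{proof}

\begin{remark}
Let $\Gamma$ be an ICC property T group with solvable word problem, and suppose that $L(\Gamma)^t\cong L(\Gamma)$. Then $\Gamma$ has representations generating both $L(\Gamma)^t$ and $L(\Gamma)^{1/t}$. By Theorem~\ref{thm:main}, $t$ and $1/t$ are both upper semicomputable. Every element of the fundamental group of $L(\Gamma)$ is therefore a computable number.
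\end{remark}

\begin{remark}
Our obstruction depends on the choice of amplification: the factor of Corollary~\ref{cor:example} is a corner of a factor that is generated by a property T group. We do not know whether every property T factor has some amplification generated by such a group. Nor do we know whether there is a property T factor in which every property T group of unitaries generates an atomic algebra.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, New Mathematical Monographs 11, Cambridge University Press, 2008.

\bibitem{CDI} I. Chifan, D. Drimbe and A. Ioana, \emph{Embedding universality for $\mathrm{II}_1$ factors with property (T)}, Adv. Math. \textbf{417} (2023), Paper No. 108934.

\bibitem{Co} A. Connes, \emph{A factor of type $\mathrm{II}_1$ with countable fundamental group}, J. Operator Theory \textbf{4} (1980), 151--153.

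\bibitem{CJ} A. Connes and V. Jones, \emph{Property T for von Neumann algebras}, Bull. London Math. Soc. \textbf{17} (1985), 57--62.

\bibitem{HJKE} B. Hayes, D. Jekel and S. Kunnawalkam Elayavalli, \emph{Property (T) and strong 1-boundedness for von Neumann algebras}, J. Inst. Math. Jussieu (2025).

\bibitem{Jo} V. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem{JS} K. Jung and D. Shlyakhtenko, \emph{Any generating set of an arbitrary property T von Neumann algebra has free entropy dimension $\le1$}, J. Noncommut. Geom. \textbf{1} (2007), 271--279.

\bibitem{Ku} G. Kun, \emph{On sofic approximations of property (T) groups}, arXiv:1606.04471.

\bibitem{NPS} R. Nicoara, S. Popa and R. Sasyk, \emph{On $\mathrm{II}_1$ factors arising from 2-cocycles of w-rigid groups}, J. Funct. Anal. \textbf{242} (2007), 230--246.

\bibitem{Oz1} N. Ozawa, \emph{There is no separable universal $\mathrm{II}_1$-factor}, Proc. Amer. Math. Soc. \textbf{132} (2004), 487--490.

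\bibitem{Oz2} N. Ozawa, \emph{Noncommutative real algebraic geometry of Kazhdan's property (T)}, J. Inst. Math. Jussieu \textbf{15} (2016), 85--90.

\bibitem{Po1} S. Popa, \emph{Correspondences}, INCREST preprint, 1986.

\bibitem{Po2} S. Popa, \emph{On a class of type $\mathrm{II}_1$ factors with Betti numbers invariants}, Ann. of Math. (2) \textbf{163} (2006), 809--899.

\bibitem{Po3} S. Popa, \emph{Deformation and rigidity for group actions and von Neumann algebras}, International Congress of Mathematicians, Vol. I, Eur. Math. Soc., 2007, 445--477.

\bibitem{Sh} Y. Shalom, \emph{Rigidity of commensurators and irreducible lattices}, Invent. Math. \textbf{141} (2000), 1--54.

\end{thebibliography}

\end{document}
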